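\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[margin=0.9in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\SLC}{\mathrm{SL}(2,\mathbb{C})}
\newcommand{\ep}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tr}{\mathrm{tr}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{proposition}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{obs}[teo]{Remark}
\newtheorem{definition}[teo]{Definition}

\begin{document}

\title[Complete holomorphic metrics in higher rank]{Geodesic completeness of holomorphic Riemannian metrics on semisimple Lie groups of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
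We study complete left-invariant holomorphic metrics on complex semisimple Lie groups, beyond the known case of $\SLC$. We give the full classification for $\SLC\times\SLC$. For every complex semisimple group, we prove that a metric invariant under a maximal torus is complete if and only if it is defined by a chain of subalgebras. We also show that the unrestricted problem for $\mathrm{SL}(n+1,\C)$ contains the completeness problem for all homogeneous quadratic vector fields on $\C^n$.
\end{abstract}

\maketitle

\section{Introduction}

A left-invariant holomorphic metric on a complex semisimple Lie group $G$ has the form $q(X,Y)=B(\Phi X,Y)$, where $B$ is the Killing form of the Lie algebra $\fg$ and $\Phi$ is a $B$-self-adjoint isomorphism. Its geodesics are governed by a quadratic vector field on $\fg$, the Euler-Arnold vector field, and $q$ is complete when all the solutions of this vector field are entire. This is much more restrictive than completeness in real time, for which we refer to \cite{BM,EFSZ}.

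Elshafei, Ferreira and Reis \cite[Theorem 1.4]{EFR} proved that a metric on $\SLC$ is complete if and only if $\Phi$ has an eigenspace of dimension at least $2$. Complexifications of Riemannian metrics on $\mathrm{SU}(2)$ had been treated by Aslam, Burns and Irvine \cite{ABI}, and Forman \cite{Forman} has recently studied the analogous question for solvable groups of dimension three. In higher rank, complete examples come from the chains of subalgebras of Bogoyavlenski \cite{Bog}, see also \cite{JSV}. Adler and van Moerbeke \cite{AvM} and Haine \cite{Haine} investigated a different property, algebraic integrability, for diagonal metrics on orthogonal groups. As far as we know, the complete metrics have not been classified on any semisimple group of rank greater than one.

The paper has three parts. The first (Sections \ref{sec:EA} and \ref{sec:so4}) gives the classification for $\SLC\times\SLC$, and hence for $\mathrm{SO}(4,\C)$, with no assumption on the metric. We identify $\fg$ with $\fg^*$ by means of $B$ and describe a metric by its Hamiltonian $H(z)=\frac12B(z,\Phi^{-1}z)$. Let $e,h,f$ be a basis of $\fsl_2=\fsl(2,\C)$ with
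\[
[e,h]=e,\qquad [h,f]=f,\qquad [e,f]=2h .
\]
For $\xi\in\fsl_2$, let $\xi_1,\xi_2$ be its copies in the two factors, regarded as linear functions. The Casimir functions are $h_i^2-e_if_i$.

\begin{teo}\label{teo:A}
A left-invariant holomorphic metric on $\SLC\times\SLC$ is complete if and only if, up to an automorphism of the Lie algebra and a linear combination of the Casimir functions, its Hamiltonian is one of the following:
\begin{itemize}
\item[(I)] $\lambda(2h_1h_2-e_1f_2-f_1e_2)+(\xi_1+\xi_2)^2$;
\item[(II)] a quadratic form in $\xi_1$ and $\eta_2$;
\item[(III)] $e_1^2+h_1\eta_2+\lambda\eta_2^2$;
\item[(IV)] $(h_1+h_2)(\lambda h_1+\mu h_2)+e_1f_2$.
\end{itemize}
Here $\xi,\eta\in\fsl_2$ and $\lambda,\mu\in\C$ are arbitrary.
\end{teo}

The second part (Sections \ref{sec:col} and \ref{sec:torus}) concerns all complex semisimple groups, and the metrics that are also right-invariant under a maximal torus. We show that Bogoyavlenski's construction produces all the complete ones.

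\begin{teo}\label{teo:B}
Let $G$ be a complex semisimple Lie group and suppose that $\Phi$ commutes with $\mathrm{ad}(\ft)$ for a Cartan subalgebra $\ft$. Then $q$ is complete if and only if there is a chain of reductive subalgebras
\[
\ft=\fg_0\subset\fg_1\subset\dots\subset\fg_k=\fg
\]
such that, for each $i\geq1$, $\Phi$ is a scalar on the $B$-orthogonal complement of $\fg_{i-1}$ in $\fg_i$.
\end{teo}

The proof also classifies the complete diagonal metrics on $\mathrm{SO}(n,\C)$ (Corollary \ref{cor:son}). It rests on a decomposition result for colourings of root systems, which in type $A$ is a consequence of theorems of Gallai \cite{Gallai} and Seinsche \cite{Seinsche} on graphs.

One would like a classification of all complete metrics on all semisimple groups. We do not obtain it; already for $\mathrm{SL}(3,\C)$ we say nothing about metrics without the torus symmetry. The third part (Section \ref{sec:sln}) shows what it would involve. It also shows that the extra Killing field, which is present in the rank one theorem and in the two theorems above, is not a general consequence of completeness.

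\begin{teo}\label{teo:C}
To every homogeneous quadratic vector field $V$ on $\C^n$ one can explicitly associate a left-invariant holomorphic metric on $\mathrm{SL}(n+1,\C)$ which is complete if and only if $V$ is complete. Moreover, $\mathrm{SL}(4,\C)$ has a complete left-invariant holomorphic metric with no non-zero left-invariant Killing field.
\end{teo}

\section{The Euler-Arnold formalism}\label{sec:EA}

Put $A=\Phi^{-1}$. By \cite[Corollary 4.4]{EFR}, geodesics correspond to solutions of
\begin{equation}\label{eq:lax}
\dot z=[z,Az].
\end{equation}
The geodesic is recovered from $\gamma^{-1}\dot\gamma=Az$, which can be solved along every path. Thus $q$ is complete if and only if all solutions of \eqref{eq:lax} are entire. Up to time reversal, \eqref{eq:lax} is the Hamiltonian system $\dot\varphi=\{H,\varphi\}$, where $\{\xi,\eta\}=[\xi,\eta]$ on linear functions.

We allow degenerate Hamiltonians, and call $H$ complete if all its solutions are entire. This property is unchanged by automorphisms, by non-zero constant factors and by the addition of Casimir functions. Since a suitable Casimir function makes $H$ non-degenerate, no generality is gained. Every $A$-invariant subalgebra $\fk$ is invariant under \eqref{eq:lax}. If $\fk$ is a direct sum of ideals, each of them is invariant too, and carries equation \eqref{eq:lax} for the composition of $A$ with the projection onto that ideal.

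\begin{definition}
A Hamiltonian has a \emph{pole} if, for some $r>0$, a germ of solution at $t=r$ can be continued along every path in $\{0<|t|\leq r\}$ and is unbounded on the segment $]0,r]$.
\end{definition}

The next lemma is the usual argument behind Painlev\'e's $\alpha$-method.

\begin{lemma}\label{lem:limit}
A limit of complete quadratic Hamiltonians has no pole.
\end{lemma}

\begin{proof}
Let $H_j\to H$ with $H_j$ complete, and let $z$ be a solution of $H$ with the above continuation property. Let $z_j$ be the entire solution of $H_j$ with $z_j(r)=z(r)$. By continuous dependence, the $z_j$ converge to the continuation of $z$, uniformly along one turn of the circle $|t|=r$ and pointwise on $]0,r]$. By the maximum principle they are uniformly bounded on the disc. Hence $z$ is bounded on $]0,r]$.
\end{proof}

We shall also use the classical fact that a non-constant solution of $\dot d^{\,2}=P(d)$, with $P$ a polynomial of degree $3$ or $4$, is meromorphic on $\C$ and has a pole.

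Let us identify $\fsl_2$ with the polynomial vector fields $\xi(u)\partial_u$ of degree at most $2$, so that $e,h,f$ become $1,u,u^2$. Automorphisms are M\"obius changes of the variable $u$. A non-zero element has two roots in $\C\cup\{\infty\}$, which coincide exactly when it is nilpotent. The nilpotent cone is invariant under every Hamiltonian system. It has coordinates $(u,p)$ in which the linear function $\xi$ is $\xi(u)p$, and the equations are $\dot u=\partial H/\partial p$, $\dot p=-\partial H/\partial u$.

The theorem of \cite{EFR} says that a quadratic Hamiltonian on $\fsl_2$ is complete if and only if it is the square of a linear function, modulo the Casimir function. In particular, $\sum a_ix_i^2$ is complete on $\so(3)$ if and only if two of the $a_i$ coincide. We need a version with a linear term.

\begin{lemma}\label{lem:gyro}
Let $\alpha,\xi\in\fsl_2$ with $\alpha\neq0$. The Hamiltonian $\alpha^2+\xi$ is complete if $\xi$ vanishes at each root of $\alpha$, and has a pole otherwise.
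\end{lemma}

\begin{proof}
Suppose that $\xi$ vanishes at the roots of $\alpha$. If these are distinct, then $\xi\in\C\alpha$, the function $\alpha$ is constant and the system is linear. If they coincide, we may take $\alpha=e$ and $\xi=c_0e+c_1h$. Then $\dot e=-c_1e$, and the system is linear once $e$ is known.

Suppose now that $\alpha(0)=0\neq\xi(0)$. On the cone, the curve $p=-\xi(u)/\alpha(u)^2$ lies in the zero level of the Hamiltonian, and $\dot u=-\xi(u)$ on it. Along the solution with $u(0)=0$, the function $p$ has a pole.
\end{proof}

\section{The Lie group $\SLC\times\SLC$}\label{sec:so4}

We use coordinates $(u,p_1)$ and $(v,p_2)$ on the two nilpotent cones. A complete Hamiltonian is complete on each factor. Hence, modulo the Casimir functions, it has the form
\begin{equation}\label{eq:H}
H=\alpha(u)^2p_1^2+m(u,v)\,p_1p_2+\beta(v)^2p_2^2,
\end{equation}
where $\alpha,\beta\in\fsl_2$ and $m$ has degree at most $2$ in each variable.

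Given integers $k,l$, give the weights $-k,0,k$ to $e_1,h_1,f_1$ and $-l,0,l$ to $e_2,h_2,f_2$. Equivalently, $u,p_1,v,p_2$ have weights $k,-k,l,-l$. The \emph{$(k,l)$-initial form} of $H$ is the sum of its terms of lowest weight. It is a limit of multiples of conjugates of $H$. By Lemma \ref{lem:limit}, \emph{no initial form of a complete Hamiltonian has a pole}.

\subsection{Three families of Hamiltonians}

\begin{lemma}\label{lem:three}
\begin{itemize}
\item[(a)] Let $H$ be as in \eqref{eq:H} and put $F=m-2\alpha\beta$. If at some point of $\C^2$ we have $F=0$, $F_uF_v\neq0$ and $\alpha F_u+\beta F_v=0$, then $H$ has a pole.
\item[(b)] Let $H=\alpha_1^2+\xi_1\eta_2+\lambda\eta_2^2$ with $\alpha,\eta\neq0$. If $\xi$ vanishes at the roots of $\alpha$, then $H$ is complete and of type {\rm(II)} or {\rm(III)}. Otherwise $H$ has a pole.
\item[(c)] The Hamiltonian $H=\lambda h_1^2+c_0h_1h_2+\mu h_2^2+e_1f_2+c_1f_1e_2$ has a pole unless
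\begin{equation}\label{eq:alt}
\text{either}\quad c_1=0,\ \ c_0=\lambda+\mu,\qquad\text{or}\quad c_1\neq0,\ \ \lambda=\mu,\ \ (c_0-2\mu)^2=4c_1.
\end{equation}
In these two cases it is of type {\rm(IV)} and {\rm(I)}, respectively.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Write $H=(\alpha p_1+\beta p_2)^2+Fp_1p_2$. Keeping $(u,v)$ at the given point and setting $p_1=1/(F_vt)$, $p_2=1/(F_ut)$, we obtain a solution.

(b) The function $\eta_2$ is a first integral. On its level sets, the first component of $z$ follows a Hamiltonian as in Lemma \ref{lem:gyro}, and the second solves a linear equation whose coefficients depend on the first. This gives the dichotomy. In the complete case, either $\xi\in\C\alpha$ and we have type (II), or $\alpha$ is nilpotent and $\xi$ has two distinct roots. Placing the common root at $\infty$ and the other at $0$, and rescaling, we get type (III).

(c) The function $h_1+h_2$ is a first integral. Restrict to the product of the cones and to the level $H=0$, $h_1+h_2=1$. There $d=h_1$ satisfies $\dot d=e_1f_2-c_1f_1e_2$, whence
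\[
\dot d^{\,2}=\big((\lambda-c_0+\mu)d^2+(c_0-2\mu)d+\mu\big)^2-4c_1d^2(1-d)^2 .
\]
The right-hand side has degree at most $2$ exactly when \eqref{eq:alt} holds. Otherwise, a generic point of this level gives a non-constant $d$, which has a pole. The pairs $(e_1,e_2)$ and $(f_1,f_2)$ solve linear systems with coefficients linear in $h_1,h_2$, so they can be continued around that pole. Finally, in the second case of \eqref{eq:alt} put $\kappa=c_0/2-\mu$. The automorphism $e_1\mapsto-\kappa e_1$, $f_1\mapsto-f_1/\kappa$ brings $H$ to type (I).
\end{proof}

Note that (a) can be applied with either sign of $\beta$.

\subsection{Active roots}

If $\alpha\neq0$, a root $u_0$ of $\alpha$ will be called \emph{active} when $m(u_0,\cdot)\neq0$. For $u_0=\infty$, this refers to the coefficient of $u^2$. The same terminology applies to $\beta$ when $\beta\neq0$.

\begin{lemma}\label{lem:root}
Suppose that \eqref{eq:H} is complete, $\alpha\neq0$ and $\alpha(0)=0$. Write $m=m_0(v)+um_1(v)+u^2m_2(v)$.
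\begin{itemize}
\item[(i)] If $m_0=0$ and $\beta\neq0$, then $m_1$ vanishes at the roots of $\beta$.
\item[(ii)] If $m_0\neq0$, then $m_0$ has a double root. Place it at $v=0$ and rescale $u$ so that $m_0=v^2$. Then $\beta(0)=0$,
\[
m=v^2+c_0uv+c_1u^2+(\text{terms of degree}\geq3),
\]
and \eqref{eq:alt} holds with $\lambda=\alpha'(0)^2$ and $\mu=\beta'(0)^2$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), apply Lemma \ref{lem:three}(b), with the factors exchanged, to the $(1,0)$-initial form $\alpha'(0)^2h_1^2+h_1(m_1)_2+\beta_2^2$. Let us prove (ii).

\smallskip
\noindent{\it Claim:} $m_0$ does not have two distinct roots.

\begin{proof}[Proof of the Claim]
Otherwise we may take $m_0=\kappa v$ with $\kappa\neq0$. Keep the first component on the cone. Put the second on the orbit $h_2^2-e_2f_2=1$, near the point $h_2=1$, $e_2=f_2=0$, where $w=(e_2,f_2)$ are local coordinates. Then
\[
H=\alpha(u)^2p_1^2+Kp_1+\beta_2^2,\qquad K=\kappa h_2+u\,(m_1)_2+u^2(m_2)_2 .
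\]
One branch of the level $H=0$ is $p_1=P(u,w)/\alpha(u)^2$, where $P$ is holomorphic near the origin and $P=-K$ for $u=0$. On this branch $\dot u=U(u,w)$, where $U=2P+K$ also equals $-K$ for $u=0$. In particular $P$ and $U$ do not vanish at the origin. From $\dot w=p_1\{K,w\}+\{\beta_2^2,w\}$ we get
\[
\alpha(u)^2\,\frac{dw}{du}=\Gamma(u,w),\qquad \Gamma(0,w)=\kappa\,(-e_2,f_2),
\]
with $\Gamma$ holomorphic near the origin.

Let $n\in\{2,4\}$ be the order of $\alpha^2$ at $0$. On a ray $u=\rho e^{i\theta}$ the equation becomes $\rho^n\,dw/d\rho=\Gamma_\theta(\rho,w)$. We can choose $\theta$ so that $\partial_w\Gamma_\theta(0,0)$ has real non-zero eigenvalues. The centre manifold theorem \cite{Kelley} provides, at a zero of a smooth vector field, a locally invariant $C^1$ manifold tangent to the sum of the generalized eigenspaces with purely imaginary eigenvalues. For the real system $\rho'=\rho^n$, $w'=\Gamma_\theta(\rho,w)$, this manifold is a graph $w=w(\rho)$ with $w(0)=0$. It solves our equation for small $\rho>0$.

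Along this graph the time $t=\int du/U$ describes a $C^1$ path for $0\leq\rho\leq\rho_0$, while $e_1=p_1\to\infty$ as $\rho\to0$. An entire solution is bounded on a compact path, so this contradicts completeness.
\end{proof}

We now have $m_0=v^2$. If $\beta(0)\neq0$, the $(3,1)$-initial form is $\beta(0)^2e_2^2+e_1f_2$, which has a pole by Lemma \ref{lem:three}(b). So $\beta(0)=0$. If $c=m_1(0)\neq0$, the $(2,1)$-initial form is $(v^2+cu)p_1p_2$, which has a pole by Lemma \ref{lem:three}(a). So $m$ has the stated form, and the $(1,1)$-initial form is the Hamiltonian of Lemma \ref{lem:three}(c).
\end{proof}

\subsection{Characterization of geodesically complete metrics}

\begin{proof}[Proof of Theorem \ref{teo:A}]
We first check that the four types are complete. In type (I), the coefficient of $\lambda$ is the Casimir function of the diagonal subalgebra, modulo those of the factors. Thus $\xi_1+\xi_2$ is constant, the sum of the two components of $z$ solves a linear system, and each component solves a linear system with coefficients depending on this sum. In type (II), $\xi_1$ and $\eta_2$ are constant and the system is linear. Type (III) is covered by Lemma \ref{lem:three}(b), or by type (II) if $\eta=0$. In type (IV), $h_1+h_2$ is constant, and $w=e_1f_2$ satisfies $\dot w=(\mu-\lambda)(h_1+h_2)w$ and $\dot h_1=w$. Hence $h_1,h_2$ are entire, and the other variables solve a linear system.

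Conversely, let \eqref{eq:H} be complete. Up to exchanging the factors, there are four cases.

\smallskip
\noindent{\it Case 1: $\alpha=\beta=0$.} By Lemma \ref{lem:three}(a), every irreducible factor of $m$ involving both variables is multiple. If there is no such factor, then $m=\xi(u)\eta(v)$ and we have type (II). Otherwise $m$ is the square of an irreducible form of bidegree $(1,1)$. After a change of $v$ it is a multiple of $(u-v)^2$, which is type (I).

\smallskip
\noindent{\it Case 2: $\alpha\neq0$ and neither $\alpha$ nor $\beta$ has an active root.} Suppose first that one of them, say $\alpha$, has distinct roots. Then $m=\alpha(u)\eta(v)$, and $H$ is of type (II) if $\beta=0$, and of type (II) or (III) by Lemma \ref{lem:three}(b) if $\beta\neq0$. So we may place all roots at $\infty$ and assume that $\alpha=1$, that $\beta$ is a constant and that $m=m_0(v)+um_1(v)$.

Let $\beta=0$. If $m_0,m_1$ are linearly dependent, $H$ is of type (II) or (III) by Lemma \ref{lem:three}(b). If not, place a pole of $m_0/m_1$ at $v=0$. There $m_0$ and $m_1$ have orders $j$ and $j+i$, with $i\geq1$ and $i+j\leq2$. The $(-i,1)$-initial form is $v^j(cuv^i+c')p_1p_2$ with $cc'\neq0$, since these terms have weight $i+j-1$ and $p_1^2$ has weight $2i$. It has a pole by Lemma \ref{lem:three}(a).

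Let $\beta\neq0$. Then $m=cuv+c'u+c''v+c'''$. If $c\neq0$, translate $u$ and $v$ so that $c'=c''=0$, and choose the sign of $\beta$ so that $c'''\neq2\beta$. Lemma \ref{lem:three}(a) then applies at an intersection point of $F=0$ with the line $v=-\beta u$. If $c=0$ and $c'c''\neq0$, it applies to the $(-1,-1)$-initial form $(c'u+c''v)p_1p_2$. Hence $m$ depends on one variable only, and $H$ is of type (II) or (III) by Lemma \ref{lem:three}(b).

\smallskip
\noindent{\it Case 3: $\alpha$ has distinct roots, one of which is active.} Place the active root at $0$ and the other at $\infty$, and use the notation of Lemma \ref{lem:root}(ii). Thus $\lambda\neq0$, $m_0=v^2$ and $m_1(0)=\beta(0)=0$. We may still move the point $v=\infty$.

Suppose that $u=\infty$ is active. By Lemma \ref{lem:root}(ii) at this root, $m_2$ has a double root $v_1$, at which $m_1$ and $\beta$ vanish. If $v_1\neq0$, place it at $\infty$. Then $H$ is the Hamiltonian of Lemma \ref{lem:three}(c) with $c_1\neq0$, so it is of type (I). If $v_1=0$, then $c_1=0$ and $c_0=\lambda+\mu$. The change $u\mapsto1/u$ reverses the sign of $h_1$, so the same relation at $u=\infty$ reads $-c_0=\lambda+\mu$. Hence $\mu=-\lambda\neq0$ and $\beta$ has a second root $v_2\neq0$. As $m_0$ and $m_2$ do not vanish at $v_2$, the element $m(\cdot,v_2)$ vanishes at neither root of $\alpha$. This contradicts Lemma \ref{lem:root}(ii) with the factors exchanged.

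Suppose that $u=\infty$ is not active. Then $m_2=0$, $c_1=0$ and $c_0=\lambda+\mu$. If $\mu\neq0$, place the second root of $\beta$ at $\infty$. By Lemma \ref{lem:root}(i) at $u=\infty$ we have $m_1=c_0v$, and $H$ is of type (IV). If $\mu=0$, then $c_0=\lambda\neq0$ and we place the second root of $m_1$ at $\infty$. Now $m=v^2+\lambda uv$, $\alpha=\sqrt\lambda\,u$ and $\beta=bv^2$. For $b=0$ this is type (IV). For $b\neq0$, put $\kappa=2b\sqrt\lambda$, so that $F=v(v+\lambda u-\kappa uv)$. At the point $u=-2/\kappa$, $v=2\lambda/(3\kappa)$ we find $F=0$, $F_u=\lambda v/3$, $F_v=3v$ and $\alpha F_u+\beta F_v=0$. This is excluded by Lemma \ref{lem:three}(a).

\smallskip
\noindent{\it Case 4: $\alpha$ has an active double root.} Use again the notation of Lemma \ref{lem:root}(ii). A root of $\beta$ other than $0$ would be active, because $m_0=v^2$, and we would be in Case 3 with the factors exchanged. So we may assume $\lambda=\mu=0$, and \eqref{eq:alt} gives $c_0^2=4c_1$. After inverting $u$ and $v$ and translating $u$, we find that $\alpha\neq0$ and $\beta$ are constants and
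\[
m=(u+\gamma v)^2+cv+c'.
\]

Suppose $c\neq0$. If $\gamma=0$, the $(-1,-2)$-initial form is $(u^2+cv)p_1p_2$. If $\gamma\neq0$, substitute $u\mapsto Nu-\gamma N^2$, $v\mapsto Nv+N^2$, $p_i\mapsto p_i/N$ and let $N\to\infty$. The limit is $((u+\gamma v)^2+c)p_1p_2$. Both Hamiltonians have a pole by Lemma \ref{lem:three}(a), contrary to Lemma \ref{lem:limit}. Hence $c=0$, and then $\gamma\neq0$ by Lemma \ref{lem:three}(b).

Rescaling $v$, we obtain $H=Q(p_1,p_2)+\kappa(u-v)^2p_1p_2$, with $\kappa\neq0$ and $Q$ a quadratic form. The function $p_1+p_2$ is a first integral. On the level $H=0$, $p_1+p_2=1$ we have
\[
\dot p_1^{\,2}=-4\kappa\,p_1(1-p_1)\,Q(p_1,1-p_1).
\]
Since $p_1=e_1$ is entire, $Q(p_1,1-p_1)$ is constant. So $Q$ is a multiple of $(e_1+e_2)^2$ and $H$ is of type (I).
\end{proof}

\begin{obs}
On $\SLC$, incompleteness is always caused by an idempotent, that is, a vector $z\neq0$ with $[z,Az]=z$ {\rm\cite{EFR}}. This fails here. The Hamiltonian $h_1^2+e_1h_2$ has a pole by Lemma \ref{lem:three}{\rm(b)}. At an idempotent the linear first integral $h_2$ would vanish, then the first component, and then the second.
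\end{obs}

\section{Colourings of root systems}\label{sec:col}

In this section $R$ is an irreducible simply-laced root system, with roots of square length $2$ and Weyl group $W$. A \emph{point} is a pair of opposite roots, and a \emph{line} is a subsystem of type $A_2$. Two distinct non-orthogonal points $\alpha,\beta$ lie on a unique line, whose third point is the reflection $s_\alpha\beta$. Two lines through a point generate an $A_3$. In the classical systems we write $ij=ij^-$ for $\pm(\ep_i-\ep_j)$ and $ij^+$ for $\pm(\ep_i+\ep_j)$. Thus an $A_3$ is the set of edges of a complete graph on four vertices, and its lines are the triangles.

Consider a colouring $a$ of the points. Two points are \emph{linked} if they have the same colour and lie on a line whose third point has another colour. The classes of the equivalence relation generated by links will simply be called \emph{classes}; this is modelled on the edge classes of Gallai \cite{Gallai}. Colourings of root systems without three-coloured lines also appear, for other purposes, in \cite{Adin}.

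\begin{definition}\label{def:forb}
\begin{itemize}
\item[(i)] A \emph{rainbow} is a line with three colours.
\item[(ii)] A \emph{path} is an $A_3$ with two colours, each of which forms a path of three edges. Equivalently, its three pairs of orthogonal points contain $0$, $1$ and $2$ points of a given colour.
\item[(iii)] A \emph{twisted} $D_4$ is a $D_4$ with two colours $E,F$ such that $12^\pm\in E$, $34^\pm\in F$, exactly one of $ij^\pm$ is in $E$ for $i\in\{1,2\}$, $j\in\{3,4\}$, and an odd number of these last four points of $E$ have the sign $+$.
\end{itemize}
\end{definition}

Condition (iii) does not depend on the choice of standard coordinates, up to renumbering. Indeed, for a $D_4$ with two colours it is equivalent to the following.
\begin{itemize}
\item[$(*)$] In every $A_3\subset D_4$, exactly two of the three orthogonal pairs contain both colours.
\end{itemize}
To see this, note that $(*)$ for the four subsystems involving three indices says that the one-coloured pairs $ij^\pm$ are, after renumbering, $12^\pm$ and $34^\pm$. For the other eight, which have vertices $\pm\ep_1,\dots,\pm\ep_4$, it then says that these two pairs have different colours and that the parity condition holds.

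In a path and in a twisted $D_4$, each colour generates the whole subsystem and forms a single class. (In the second case its six points are linked in a hexagon.) This has the following consequence.
\begin{itemize}
\item[$(**)$] If $a$ has no rainbow, then merging all colours but one creates no new path and no new twisted $D_4$.
\end{itemize}
Indeed, the absence of rainbows forces two linked points of the merged colour to have the same original colour.

\begin{lemma}\label{lem:chain}
Let $R=E\sqcup F$ be a two-colouring with no path and no twisted $D_4$. If a class $\cE\subset E$ generates $R$, then no line through a point of $\cE$ has two points in $F$.
\end{lemma}

\begin{proof}
For non-orthogonal points $\gamma\in F$ and $\alpha\in E$, call $(\gamma,\alpha)$ \emph{good} if $s_\alpha\gamma\in F$, and \emph{bad} otherwise.

\smallskip
\noindent{\it Claim:} There is no good pair $(\gamma,\alpha)$ and bad pair $(\gamma,\omega)$ with $\alpha$ and $\omega$ in the same class.

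\smallskip
By the Claim, the set of those $\gamma$ that form a good pair with some point of $\cE$ is stable under the reflections in $\cE$. It is then a $W$-invariant subset of $F$, hence empty. This is the assertion of the lemma.

\begin{proof}[Proof of the Claim]
Let $d$ be the distance given by chains of links. Take a counterexample with $k=d(\alpha,\omega)$ minimal, and a shortest chain from $\alpha$ to $\omega$. Let $\alpha_1$ be the point following $\alpha$ and $\rho$ the point preceding $\omega$. Put $\gamma'=s_\alpha\gamma$, so that $(\gamma',\alpha)$ is good too.

In the $A_3$ generated by $\alpha,\alpha_1,\gamma$ we can write $\alpha=12$, $\alpha_1=13$ and $\{\gamma,\gamma'\}=\{14,24\}$, with $23\in F$. As there is no path, $34\in F$, so $(14,\alpha_1)$ is good. By minimality $\gamma\neq14$. Therefore $(\gamma',\alpha_1)$ is good and $\gamma\perp\alpha_1$. In particular $k\geq2$.

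We now number instead the $A_3$ generated by $\gamma,\alpha,\omega$, so that
\[
\alpha=12\in E,\qquad \gamma=14\in F,\qquad \gamma'=24\in F,\qquad \{\omega,s_\omega\gamma\}=\{13,34\}\subset E.
\]
As there is no path, $23\in E$. So $(\gamma',34)$ is bad, and $d(\alpha_1,34)\geq k$ by minimality. It follows that $\omega=13$ and that $\rho$ is not linked to $34$. Moreover $\rho\perp\gamma$, since $(\gamma,\rho)$ can be neither good nor bad by minimality.

Choose the root $\rho$ with $\langle\rho,\ep_1-\ep_3\rangle=1$. Then $\langle\rho,\ep_4-\ep_3\rangle=1$, and
\[
\rho-(\ep_1-\ep_3)\in F,\qquad \rho-(\ep_4-\ep_3)\in E .
\]
The integers $\langle\rho,\ep_1-\ep_2\rangle$ and $\langle\rho,\ep_2-\ep_3\rangle$ have sum $1$. Neither equals $2$, because $\rho=\ep_1-\ep_2$ is not orthogonal to $\gamma$, and $\rho=\ep_2-\ep_3$ would give $12\in F$. Two cases remain.

If they are $0$ and $1$, then $\rho=\ep_5-\ep_3$ in an $A_4$, with $15\in F$ and $45\in E$. The pair $(15,\rho)$ is bad and $d(\alpha,\rho)<k$. So $(15,\alpha)$ is not good, that is, $25\in E$. Then $12,25,45\in E$ and $14,24,15\in F$ form a path.

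If they are $1$ and $0$, then $\rho=14^+$ in a $D_4$, with $34^+\in F$ and $13^+\in E$. By minimality $(\gamma',\rho)$ is not bad, so $12^+\in F$. The $A_3$ with orthogonal pairs $\{12^+,34^+\}$, $\{13^-,24^-\}$, $\{14^+,23^+\}$ is not a path, so $23^+\in F$. Neither is the one with pairs $\{12^+,34^-\}$, $\{14^-,23^+\}$, $\{13^-,24^+\}$, so $24^+\in F$. Hence the points of this $D_4$ that lie in $E$ are $13^\pm,12^-,23^-,34^-,14^+$. It is twisted, a contradiction.
\end{proof}
\end{proof}

\begin{proposition}\label{prop:dec}
If a colouring of $R$ has no rainbow, no path and no twisted $D_4$, then it is constant outside some proper, possibly empty, subsystem.
\end{proposition}

\begin{proof}
Let $S$ be maximal among the proper subsystems such that $a(s_\alpha\beta)=a(\beta)$ for all $\alpha\in S$, $\beta\notin S$. The empty set is one of them. Give all points of $S$ a single new colour. This creates no rainbow, by the property of $S$. It creates no path or twisted $D_4$ either, since each colour of these generates the whole configuration.

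Let $\cE$ be any class outside $S$. It is stable under the reflections in $S$, because these move a point of $\cE$ to a linked point or fix it. Let $S'$ be generated by $S\cup\cE$, and take $\alpha\in S\cup\cE$ and $\beta\notin S'$. If $\beta$ and $s_\alpha\beta$ had different colours, one of them would be linked to $\alpha$ and would lie in $S\cup\cE$, which is impossible. By maximality $S'=R$. The reflections in $\cE$ thus generate a normal subgroup of $W$. Since all reflections are conjugate, $\cE$ generates $R$.

By $(**)$ we can apply Lemma \ref{lem:chain} to the colour of $\cE$ against all the others. As $\cE$ was arbitrary, every line through a point outside $S$ contains a second point of the same colour. Hence non-orthogonal points outside $S$ have the same colour. Finally, no point is orthogonal to all of $\cE$, so every point outside $S$ has the colour of $\cE$.
\end{proof}

The next lemma is needed only for $F_4$.

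\begin{lemma}\label{lem:E6}
A two-colouring of $E_6$ with no path has at most one twisted $D_4$.
\end{lemma}

\begin{proof}
Let $\Psi$ be twisted. We first show that the colour is constant on $D_5\setminus\Psi$ for any $D_5\supset\Psi$. Use the indices $0,\dots,4$ and put $\ep_{-i}=-\ep_i$. For $x,y\in\{\pm1,\dots,\pm4\}$, write $xy$ for $\ep_x-\ep_y$ and $\chi(x)$ for the colour of $\ep_0-\ep_x$. Suppose $\chi(x)=E$ and $\chi(y)=F$. The absence of a path on the vertices $0,x,y,z$ gives two rules:
\begin{itemize}
\item[-] if $xy\in E$ and $xz\in F$, then $\chi(z)$ is the colour of $yz$;
\item[-] if $xy\in F$ and $yz\in E$, then $\chi(z)$ is the colour of $xz$.
\end{itemize}
Suppose that $\chi$ is not constant on $\{\pm1,\pm2\}$. After renumbering and changing signs, we have $\chi(1)=E$, $\chi(2)=F$, $23^-\in E$ and $13^-,14^-,24^-\in F$. The first rule gives $\chi(3)=E$ and $\chi(4)=F$. The second, for $(x,y,z)=(3,4,-2)$, gives $\chi(-2)=F$. The first, for $(1,-2,3)$, now gives $\chi(3)=F$, a contradiction. So $\chi$ is constant on $\{\pm1,\pm2\}$, and likewise on $\{\pm3,\pm4\}$. The two constants agree, for otherwise the $A_3$ with indices $0,1,3$ is a path.

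A point outside $\Psi$ and not orthogonal to it generates a $D_5$ with $\Psi$. Hence $\beta$ and $s_\alpha\beta$ have the same colour for all $\alpha\in\Psi$, $\beta\notin\Psi$.

Let $\Psi'$ be twisted as well. The quotient by the span of $\Psi$ sends the roots of $E_6\setminus\Psi$ to the roots of a system $A_2$. At most three points of the plane have all their differences in $A_2$. So two vertices of any $A_3\subset\Psi'$ have the same image, and $\Psi$ meets $\Psi'$. If $\alpha\in\Psi$ is linked to $\beta$, then $\beta$ and $s_\alpha\beta$ have different colours, so $\beta\in\Psi$. Thus $\Psi$ contains a whole colour of $\Psi'$, and $\Psi'=\Psi$.
\end{proof}

\section{Metrics invariant under a maximal torus}\label{sec:torus}

Suppose that $\Phi$ commutes with $\mathrm{ad}(\ft)$, and let $R$ be the root system of $\fg$. Then $A$ preserves $\ft$ and acts on each root space by a scalar $a(\alpha)$. Self-adjointness gives $a(-\alpha)=a(\alpha)$, so $a$ is a colouring.

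Let $S\subset R$ be a closed subsystem, that is, a symmetric subset with $(S+S)\cap R\subset S$. Given a Chevalley basis $(Y_\alpha)$, the vectors $Y_\alpha-Y_{-\alpha}$, $\alpha\in S$, span an $A$-invariant subalgebra $\fk_S$. It is the complexified maximal compact subalgebra of the split form of type $S$. Up to a constant factor, the Hamiltonian on $\fk_S$ is as follows.
\begin{itemize}
\item[-] For $A_{n-1}$, $\fk_S=\so(n)$ and $H=\sum a(ij)M_{ij}^2$.
\item[-] For $B_n$, $\fk_S=\so(n+1)\oplus\so(n)$ and
\[
H=\sum_i a(\ep_i)M_{0i}^2+\frac12\sum_{1\leq i<j}\Big(a(ij^-)(M_{ij}+M'_{ij})^2+a(ij^+)(M_{ij}-M'_{ij})^2\Big).
\]
For $D_n$ the index $0$ is omitted.
\item[-] For $C_n$, $\fk_S=\gl_n$. In terms of the matrix units $I_{ij}$, the operator $A$ multiplies $I_{ij}\pm I_{ji}$ by $a(ij^\pm)$ and $I_{ii}$ by $a(2\ep_i)$.
\item[-] For $G_2$, $\fk_S=\so(3)\oplus\so(3)$ and $H=\sum_{i=1}^3\big(3l_i(x_i+y_i)^2+s_i(3x_i-y_i)^2\big)$. Here $l_i,s_i$ are the colours of the long and the short point in the $i$-th orthogonal pair.
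\end{itemize}
An invertible affine change of the values of $a$ does not affect completeness on $\fk_S$. In the next two subsections we assume that $H$ is complete on $\fk_R$.

\subsection{Simply-laced subsystems}

\begin{lemma}\label{lem:obs}
No closed subsystem of $R$ is a rainbow, a path or a twisted $D_4$.
\end{lemma}

\begin{proof}
A rainbow is excluded by the rank one theorem. On $\so(4)=\so(3)\oplus\so(3)$ use coordinates $x,y$ with
\[
M_{14},M_{23}=x_1\pm y_1,\qquad M_{13},M_{42}=x_2\pm y_2,\qquad M_{12},M_{34}=x_3\pm y_3 .
\]
For a path with colours $0,1$, the Hamiltonian on the ideal $y=0$ is diagonal with coefficients $0,1,2$ in some order. It is therefore incomplete.

For a twisted $D_4$, let $a=1$ on $E$ and $a=0$ on $F$. Modulo a Casimir function,
\[
H=\tfrac12\big(M_{12}^2-M_{34}^2+M_{12}'^{\,2}-M_{34}'^{\,2}\big)+\sum_{i\leq2<j}\pm M_{ij}M'_{ij},
\]
where the product of the four signs is $-1$. Up to exchanging the first two coordinates, this is
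\[
2\big(x_3y_3+x_3'y_3'\pm(x_2x_2'+y_2y_2')\pm(x_1y_1'+y_1x_1')\big).
\]
Restrict to the ideal $y'=0$ and write $w=x'$. After changing signs of coordinates and rescaling time, we have $H=x_3y_3+y_1w_1+w_2x_2$, with equations $\dot x=x\times\partial_xH$ and similarly for $y,w$. (The signs of $x_1,y_2,w_3$, which do not occur in $H$, fix the orientations.) A solution is
\[
x=(r,0,p),\qquad y=(p,r,0),\qquad w=(0,p,r),\qquad r=-1/t,\quad p=i/t . \qedhere
\]
\end{proof}

\subsection{Subsystems with two root lengths}

A root system $S$ of type $B_n$, $C_n$ or $F_4$ is obtained by folding a system $\tilde S$ of type $D_{n+1}$, $A_{2n-1}$ or $E_6$ along a diagram involution $\sigma$. The folding map $\pi:\tilde S\to S$ has the $\sigma$-orbits as fibres. We call $a\circ\pi$ the \emph{unfolded} colouring. For $B_n$, both $\ep_i\pm\ep_0$ have the colour of $\ep_i$. For $C_n$, the vertices of $A_{2n-1}$ are $\pm1,\dots,\pm n$, and the edge $xy$ has the colour of $\ep_x-\ep_y$, where $\ep_{-i}=-\ep_i$.

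\begin{lemma}\label{lem:small}
For a closed subsystem of type $B_2$, $B_3$ or $C_3$, the unfolded colouring has no rainbow and no path.
\end{lemma}

\begin{proof}
\noindent{\it Type $B_2$.} Let $s_1,s_2$ be the short colours and $l_\pm$ the long ones. The coordinate $M'_{12}$ is constant. On $M'_{12}=1$ the Hamiltonian is, up to a constant,
\[
s_1M_{01}^2+s_2M_{02}^2+\tfrac12(l_++l_-)M_{12}^2+(l_--l_+)M_{12}.
\]
The rank one theorem (on $M'_{12}=0$) and Lemma \ref{lem:gyro} show that
\begin{equation}\label{eq:B2}
s_1\neq s_2\quad\Longrightarrow\quad l_+=l_-\in\{s_1,s_2\}.
\end{equation}
The lines of the unfolded $A_3$ have colours $(s_1,s_2,l_\pm)$, and its orthogonal pairs have colours $(s_1,s_1)$, $(s_2,s_2)$, $(l_+,l_-)$. So \eqref{eq:B2} excludes rainbows and paths. For $B_3$ and $C_3$, this and Lemma \ref{lem:obs} exclude all rainbows, and all paths except those considered below.

\smallskip
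\noindent{\it Type $B_3$.} A remaining path involves all four indices. We may assume that $\ep_1,12^-,23^-\in E$ and $\ep_2,\ep_3,13^-\in F$. By \eqref{eq:B2}, $12^+\in E$ and $13^+\in F$. The long roots form an $A_3$ without rainbow or path, so $23^+\in E$. Hence $a(ij^+)=a(ij^-)$ for all $i,j$. The ideal $\so(4)$ of $\fk_S$ then carries the Hamiltonian of a path, which is incomplete.

\smallskip
\noindent{\it Type $C_3$.} A remaining path may be taken on the vertices $1,-1,2,3$. Its orthogonal pairs are $\{2\ep_1,23^-\}$, $\{12^-,13^+\}$ and $\{13^-,12^+\}$. Normalize its colours to $0,1$, with $a(2\ep_1)=0$. Exchanging $2$ and $3$ if necessary, we have $a(12^-)=a(13^+)=1$.

If $a(23^-)=1$, then $a(13^-)=a(12^+)=0$. By \eqref{eq:B2}, all long roots have colour $0$. If $a(23^-)=0$, the symmetry $(\ep_1,\ep_2,\ep_3)\mapsto(-\ep_1,\ep_3,\ep_2)$ allows us to assume $a(13^-)=1$ and $a(12^+)=0$. Then $a(2\ep_2)=0$ by \eqref{eq:B2}. If moreover $a(23^+)\neq0$, then $a(2\ep_3)=0$ by \eqref{eq:B2}, and $a(23^+)=1$ because $\{12^+,13^-,23^+\}$ is not a rainbow. Up to the Weyl group, we are left with two possibilities:
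\begin{itemize}
\item[(1)] $a=1$ on $12^-,13^-,23^+$, and $a=0$ on all other points except possibly $23^-$;
\item[(2)] $a=1$ on $12^-,13^\pm$, and $a=0$ on all other points except possibly $2\ep_3$.
\end{itemize}

In (1), let $b_1,b_2,b_3$ be the standard basis of $\C^3$. The subalgebra $\gl_2\oplus\gl_1$ of $\gl_3$ that preserves $\langle b_1,b_2+b_3\rangle$ and $\langle b_2-b_3\rangle$ is $A$-invariant. Use the basis $b_1,(b_2+b_3)/\sqrt2$ for $\gl_2$. On the ideal $\fsl_2$, the induced operator has eigenvalue $1$ on the skew-symmetric matrices, $0$ on the symmetric off-diagonal ones and $1/4$ on the diagonal ones. So $H$ is incomplete.

In (2), the set of rank one matrices $z$ with $z_{33}=1$ is invariant. On it, $z_{i3}z_{3j}=z_{ij}$, and the upper left $2\times2$ block $Z$ satisfies
\[
\dot Z=\big[Z,\ \tfrac12(Z-Z^T)+I_{11}\big].
\]
The trace-free part of $Z$ can be chosen arbitrarily. It follows a Hamiltonian $\alpha^2+\xi$, with $\alpha$ skew-symmetric and $\xi\neq0$ diagonal. This has a pole by Lemma \ref{lem:gyro}.
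\end{proof}

\begin{proposition}\label{prop:step}
For every irreducible closed subsystem $S\subset R$, there is a proper closed subsystem of $S$ outside of which $a|_S$ is constant.
\end{proposition}

\begin{proof}
If $S$ is simply-laced, this follows from Lemma \ref{lem:obs} and Proposition \ref{prop:dec}.

Let $S$ be of type $B_n$, $C_n$ or $F_4$. An irreducible subsystem of $\tilde S$ whose image has rank at most $3$ lies in $\pi^{-1}(S')$, for an irreducible parabolic subsystem $S'$ of rank at most $3$. Either $S'$ is of type $B_2$, $B_3$ or $C_3$, or it is of type $A$ and $\pi^{-1}(S')$ consists of one or two orthogonal copies of it. By Lemmas \ref{lem:obs} and \ref{lem:small}, $\tilde S$ has no rainbow and no path.

Suppose that $\Psi\subset\tilde S$ is a twisted $D_4$. Then $\tilde S$ is not of type $A$, and $\sigma\Psi=\Psi$. This is automatic in $D_{n+1}$, and follows from $(**)$ and Lemma \ref{lem:E6} in $E_6$. If $\sigma$ is trivial on $\Psi$, then $\pi\Psi$ is a closed twisted $D_4$ of long roots, contrary to Lemma \ref{lem:obs}. Otherwise $\pi\Psi$ has rank at most $3$, so $\Psi$ is an unfolded $B_3$. Its pairs $\ep_1\pm\ep_0$ and $\ep_2\pm\ep_0$ are one-coloured, contrary to $(*)$.

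By Proposition \ref{prop:dec}, there is a colour $c$ such that the points of $\tilde S$ of the other colours generate a proper subsystem. This subsystem is $\sigma$-invariant, so its image is a proper closed subsystem of $S$. Outside this image, $a=c$.

Finally, let $S$ be of type $G_2$. Then $H=\sum(P_ix_i^2+N_ix_iy_i+Q_iy_i^2)$, with
\[
P_i=3l_i+9s_i,\qquad Q_i=3l_i+s_i,\qquad N_i=6(l_i-s_i)=3Q_i-P_i .
\]
Two of the $P_i$ coincide, and so do two of the $Q_i$. We claim that $P_1=P_2$ and $Q_1=Q_2$ after renumbering. This is clear if all $P_i$ are equal, so let $P_1=P_2\neq P_3$. In the notation \eqref{eq:H}, $\alpha$ is a non-zero multiple of $x_3$, and $\beta$ is a multiple of some $y_j$. At a root $u_0$ of $\alpha$, the element $m(u_0,\cdot)$ is a non-zero multiple of $N_1y_1\pm iN_2y_2$. If $N_1=N_2=0$, then $Q_1=Q_2$. If not, Lemma \ref{lem:root}(ii) says that this element is nilpotent and orthogonal to $\beta$. Then $N_1N_2\neq0$ and $\beta\in\C y_3$, so again $Q_1=Q_2$.

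Thus $l_1=l_2$ and $s_1=s_2$. If $l_1=s_1$, the colour is constant outside the third orthogonal pair. If not, $H$ is conjugate to the Hamiltonian of Lemma \ref{lem:three}(c) with $c_1\neq0$. The condition $\lambda=\mu$ reads $P_3-P_1=Q_3-Q_1$, that is, $s_3=s_1$. The colour is then constant outside the long roots.
\end{proof}

\subsection{Characterization of geodesically complete metrics}

\begin{proof}[Proof of Theorem \ref{teo:B}]
Suppose that $q$ is complete. Starting from $R$, apply Proposition \ref{prop:step} repeatedly, to one irreducible component at a time. We obtain closed subsystems $R=R_k\supset\dots\supset R_0=\emptyset$ with $a$ constant on each $R_i\setminus R_{i-1}$. Let $\fg_i$ be the sum of $\ft$ and the root spaces of $R_i$. This is the required chain.

The converse is Bogoyavlenski's observation \cite{Bog}. Write $z=x+y$ with $x\in\fg_{k-1}$ and $y\perp\fg_{k-1}$, and let $Ay=cy$. Then \eqref{eq:lax} becomes
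\[
\dot x=[x,Ax],\qquad \dot y=[y,Ax-cx].
\]
By induction on $k$, starting from the abelian algebra $\ft$, the function $x$ is entire. The equation for $y$ is linear, so $y$ is entire too.
\end{proof}

\begin{coro}\label{cor:son}
The Hamiltonian $\sum_{i<j}a_{ij}M_{ij}^2$ on $\so(n,\C)$ is complete if and only if there is a sequence of successively coarser partitions of $\{1,\dots,n\}$, from the singletons to a single block, such that $a_{ij}$ depends only on the first partition in which $i$ and $j$ share a block.
\end{coro}

\begin{proof}
Take $R=A_{n-1}$, whose closed subsystems correspond to partitions. The direct implication of Theorem \ref{teo:B} used only completeness on $\fk_R=\so(n)$. The converse follows by restriction from $\fsl_n$.
\end{proof}

\section{The Lie group $\mathrm{SL}(n+1,\C)$}\label{sec:sln}

\begin{proof}[Proof of Theorem \ref{teo:C}]
Write $V(v)=L(v)v$, with $L:\C^n\to\gl_n$ linear. For $M\in\gl_n$, let $\varphi(M)$ be the row vector defined by $\varphi(M)v=\tr(ML(v))$. On $\fsl_{n+1}$ define
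\[
N\begin{pmatrix}M&v\\ w&c\end{pmatrix}=\begin{pmatrix}L(v)&0\\ \varphi(M)&0\end{pmatrix}-\frac{\tr L(v)}{n+1}\,\mathrm{Id},\qquad c=-\tr M .
\]
The map $N$ is the gradient of $\tr(ML(v))$ for the trace form, so it is self-adjoint. Moreover $N^3=0$. Hence $\Phi=(\mathrm{Id}+N)^{-1}$ defines a metric. After reversing time, \eqref{eq:lax} reads
\[
\dot v=V(v),\qquad \dot M=[L(v),M]-v\,\varphi(M),\qquad \dot w=\varphi(M)M-c\,\varphi(M)-wL(v).
\]
Once $v$ is known, the equation for $M$ is linear. Once $v$ and $M$ are known, the equation for $w$ is linear, with an inhomogeneous term. So the metric is complete if and only if $V$ is.

For the second assertion take $n=3$, $v=(x,y,s)$ and
\[
L(v)v'=(xs'+xy'-yx',\ -sy',\ xy'),\qquad\text{so that}\qquad V=(sx,\,-sy,\,xy).
\]
Along a solution of $V$, the product $xy$ is constant and $s$ is affine in $t$. So $V$ is complete.

Left-invariant Killing fields correspond to linear first integrals of the system. The three equations involve different monomials, so it suffices to consider functions of $v$, of $w$ and of $M$ separately. There is no such function of $v$, because the components of $V$ are linearly independent. A first integral $w\xi$ requires $L(v)\xi=0$ for all $v$, which gives $\xi=0$. A first integral $\tr(XM)$ requires $[X,L(v)]=L(Xv)$, so that $X$ is a derivation of the product $L(v)v'$. Then the flow of $X$ preserves $V$, and hence its zero set, which is the union of the three axes. So $X$ is diagonal, and commuting with $V$ makes it a multiple of $\mathrm{diag}(1,-1,0)$. The term $xy'-yx'$ in the first component of the product then forces $X=0$.
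\end{proof}

\end{document}
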